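# A short proof that squares of planar graphs are 30-subcolourable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés, Kumar, Moore, Ossona de Mendez and Quiroz proved that the square of a planar graph has subchromatic number at most 43, at most 39 if the graph has girth at least 10, and at most 15 if it has girth at least 17. We give a short, self-contained proof of a stronger statement: 30 colours always suffice, and 12 suffice for girth at least 9. The same argument lowers their bound for cubes of planar graphs from 95 to 40.

## 1. Introduction

Graphs are finite and simple. A *subcolouring* is a vertex colouring in which each colour class induces a disjoint union of cliques. The *subchromatic number* $\chi_{\rm sub}(H)$ is the least number of colours in a subcolouring of $H$. The power $G^d$ joins two distinct vertices of $G$ when their distance in $G$ is at most $d$.

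**Previous results.** Nešetřil, Ossona de Mendez, Pilipczuk and Zhu [7] proved that $\chi_{\rm sub}(G^2)\le135$ for planar $G$. They gave an example needing 5 colours and asked for tighter bounds. To my knowledge, the best upper bounds so far are those in the main theorem of Cortés, Kumar, Moore, Ossona de Mendez and Quiroz [3]: if $G$ is planar with girth $g$, then

$$
\chi_{\rm sub}(G^2)\le
\begin{cases}
43 & \text{if } g\ge 3,\\
39 & \text{if } g\ge 10,\\
15 & \text{if } g\ge 17.
\end{cases}
$$

I know of no other proof of this theorem. The same authors deduced $\chi_{\rm sub}(G^3)\le95$ from a result of Almulhim [1].

**New results.** The following theorem improves all three bounds for squares.

**Theorem 1.** *Let $G$ be a planar graph.*

*(A) $\chi_{\rm sub}(G^2)\le 30$.*

*(B) If $G$ has girth at least 9, then $\chi_{\rm sub}(G^2)\le 12$.*

The complete proof is in Sections 2–4. It uses only the Jordan curve theorem and the fact that minors of planar graphs are planar. Section 5, which is not needed for Theorem 1, extends the argument to all powers.

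**Theorem 2.** *For every planar graph $G$ and every $d\ge1$,*

$$
\chi_{\rm sub}(G^d)\le
\begin{cases}
(2d+1)\binom{d+2}{2} & \text{if } d \text{ is even},\\[2pt]
(d+1)\binom{d+2}{2} & \text{if } d \text{ is odd}.
\end{cases}
$$

*In particular, $\chi_{\rm sub}(G^3)\le 40$.*

**What makes the proof simpler.** The proof in [3] partitions $G$ into paths and colours cliques of $G^2$ greedily, one at a time. It must therefore count the earlier vertices that can be reached on six nearby paths. The direct count is $5\cdot9+5=50$. Reducing this to 43 takes an extremal choice of paths in a triangulation, following Almulhim and Kierstead [2], and a case analysis of how the six paths meet. Large girth takes a second decomposition and further cases.

We instead colour whole paths greedily, and colour periodically along each path. Each of the six paths then costs five colours, giving $6\cdot5=30$ at once. This removes the generalised colouring numbers, the triangulation, the extremal choice and the case analysis. One decomposition serves for every girth. The auxiliary bounds of [3] on semi-weak colouring numbers are neither used nor reproved.

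**Credit for the ingredients.** Decompositions like the one in Lemma 3 are due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [6] for triangulations, and were extended to connected planar graphs in [3]. We include a short proof. Grouping vertices by their earliest neighbour comes from [7], and the six relevant paths appear in [3]. Product colourings of the kind used here were applied to centred colourings by Pilipczuk and Siebertz [8] and by Dębski, Felsner, Micek and Schröder [4].

**Conventions.** Components can be coloured separately, so from now on $G$ is a connected planar graph. We write $N[v]$ for the closed neighbourhood of $v$. Two disjoint vertex sets or subgraphs *touch* if an edge joins them. A path may be a single vertex.

To verify a subcolouring of $G^d$, it suffices to partition $V(G)$ into cliques of $G^d$ so that any two equally coloured vertices at distance at most $d$ lie in the same clique. Each monochromatic component of $G^d$ then lies inside one clique, and so is complete.

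## 2. A partition into paths

**Lemma 3.** *The vertices of $G$ can be partitioned into paths $P_1,\dots,P_n$ such that the following hold, where $C_i$ is the component of $G-(P_1\cup\dots\cup P_{i-1})$ containing $P_i$:*

*(a) $P_i$ is a shortest path in $C_i$ between its ends;*

*(b) $C_i$ touches at most two of $P_1,\dots,P_{i-1}$.*

*Proof.* Let $P_1$ be a single vertex. We add paths one at a time. Writing $S$ for the set of vertices used so far, we maintain that $G[S]$ is connected and that each component of $G-S$ touches at most two chosen paths.

Let $C$ be a component of $G-S$. We choose the next path $P$ inside $C$, which does not affect the other components. If $C$ touches only one chosen path, let $P$ be a single vertex of $C$ with a neighbour in $S$. Both invariants persist.

Otherwise $C$ touches exactly two chosen paths, $A$ and $B$. Let $B'$ be the component of $G[S]-A$ containing $B$. It touches $A$, because $G[S]$ is connected. In $G[A\cup B'\cup C]$, contract $A$ to a vertex $a$ and $B'$ to a vertex $b$. Draw the resulting simple graph in the plane, and list the neighbours of $a$ in clockwise order as $b,x_1,\dots,x_r$. Let $P$ be a shortest path from $x_1$ to $x_r$ in $C$. Since $x_1$ has a neighbour in $A$, the graph $G[S\cup P]$ is connected.

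No component of $C-P$ touches both $A$ and $B$. For $r=1$ this holds because none touches $A$. For $r\ge2$, the path $P$ and the edges $ax_1,ax_r$ form a cycle. By the clockwise order at $a$, this cycle separates $b$ from every $x_s$ not on $P$, which gives the claim. So each component of $C-P$ touches only $P$ and at most one of $A$ and $B$. ∎

Fix such a partition. Call $j$ a *parent* of $i$ if $j<i$ and $P_j$ touches $C_i$. Each index has at most two parents, and the following two facts hold.

**(F1)** A vertex outside $C_i$ with a neighbour in $C_i$ lies on $P_k$ for some parent $k$ of $i$.

**(F2)** If $j<k$ are both parents of $i$, then $j$ is a parent of $k$.

Fact (F1) follows from the definition of $C_i$. For (F2), the set $C_i\cup P_k$ is connected and avoids $P_1,\dots,P_{k-1}$. Hence $C_i\subseteq C_k$, and $P_j$ touches $C_k$.

## 3. Thirty colours

A *grandparent* is a parent of a parent. An index has at most five parents and grandparents altogether: with one parent there are at most $1+2$, and with two parents there are at most $2+4-1$, by (F2). Colouring the indices greedily in increasing order therefore gives a map

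$$\alpha:\{1,\dots,n\}\to\{1,\dots,6\}$$

under which every index differs in colour from its parents and grandparents.

Number the vertices of each path consecutively from one end. For each vertex $v$, define:

- its *label* $\ell(v)$, the least $i$ such that $P_i$ meets $N[v]$;
- its *anchor* $m(v)$, a vertex of $N[v]\cap P_{\ell(v)}$, chosen to be $v$ itself if $v\in P_{\ell(v)}$;
- its *position* $t(v)$, the number of $m(v)$ on $P_{\ell(v)}$.

The vertices with a given anchor form a clique of $G^2$. Also, $N[v]$ is connected, meets $P_{\ell(v)}$ and avoids all earlier paths, so

$$N[v]\subseteq C_{\ell(v)}.\tag{1}$$

**Lemma 4.** *Let $u$ and $v$ be at distance at most 2, with labels $i=\ell(u)$ and $j=\ell(v)$.*

*(i) If $j<i$, then $j$ is a parent or grandparent of $i$. If also $v\in P_j$, then $j$ is a parent of $i$.*

*(ii) If $j=i$, then $|t(u)-t(v)|\le4$. If also $u,v\in P_i$, then $|t(u)-t(v)|\le2$.*

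*Proof.* Choose $w\in N[u]\cap N[v]$. By (1), $w\in C_i$.

(i) If $v\in C_i$, then the edge from $v$ to $m(v)\in P_j$ shows that $j$ is a parent of $i$. Otherwise $v$ is a neighbour of $w$ outside $C_i$, so by (F1) it lies on $P_k$ for some parent $k$ of $i$. If $v\in P_j$, then $j=k$. If not, then $j<k$ by the definition of $\ell(v)$, and the edge from $v$ to $m(v)$ shows that $j$ is a parent of $k$.

(ii) By (1), the vertices $m(u),u,w,v,m(v)$ all lie in $C_i$, and consecutive ones are equal or adjacent. So the two anchors are at distance at most 4 in $C_i$. If $u,v\in P_i$, then $m(u)=u$ and $m(v)=v$, and this distance is at most 2. By Lemma 3(a), the distance equals $|t(u)-t(v)|$. ∎

**Proof of Theorem 1(A).** Give each vertex $v$ the colour

$$\bigl(\alpha(\ell(v)),\; t(v)\bmod 5\bigr).$$

This uses at most 30 colours. Two equally coloured vertices at distance at most 2 have the same label by Lemma 4(i), and then the same position by Lemma 4(ii). So they have the same anchor, and the colouring is a subcolouring of $G^2$. ∎

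## 4. Twelve colours for girth at least nine

**Proof of Theorem 1(B).** Greedily choose $\beta:\{1,\dots,n\}\to\{1,2,3\}$ so that every index differs in colour from its parents. Call $v$ *inner* if $v\in P_{\ell(v)}$, and *outer* otherwise. Use two disjoint palettes of six colours:

- an inner vertex $v$ gets $\bigl(\beta(\ell(v)),\ \lfloor t(v)/2\rfloor\bmod 2\bigr)$;
- an outer vertex $v$ gets $\alpha(\ell(v))$.

Group the inner vertices by the value of $(\ell(v),\lfloor t(v)/2\rfloor)$, so that each group is one vertex or two adjacent vertices. Group the outer vertices by their anchors. All groups are cliques of $G^2$.

Let $u\ne v$ have the same colour and be at distance at most 2. They are both inner or both outer, and in either case Lemma 4(i) shows that they have the same label $i$. We show that they lie in the same group.

If both are inner, then $|t(u)-t(v)|\le2$ by Lemma 4(ii). So $\lfloor t(u)/2\rfloor$ and $\lfloor t(v)/2\rfloor$ differ by at most 1. They have the same parity, so they are equal.

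If both are outer, suppose that $m(u)\neq m(v)$. Go from $u$ to $m(u)$, along $P_i$ to $m(v)$, and then to $v$. Since $u,v\notin P_i$, this is a path, and by Lemma 4(ii) its length is between 3 and 6. There is also a path of length at most 2 from $u$ to $v$. The union of these two distinct paths contains a cycle of length at most 8, a contradiction. Hence $m(u)=m(v)$. ∎

This completes the proof of Theorem 1, and hence of the main theorem of [3].

## 5. Cubes and higher powers

A *chain of length $s$* from $i$ to $j$ is a sequence $i=i_0,i_1,\dots,i_s=j$ in which each term after the first is a parent of the preceding term. Let $R_d(i)$ be the set of indices reached from $i$ by chains of length at most $d$. It contains $i$, and all its other members are smaller than $i$.

Part (a) of the next lemma is the treewidth-two case of a bound of Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos [5]. We include a proof.

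**Lemma 5.**

*(a) $|R_d(i)|\le\binom{d+2}{2}$.*

*(b) If $j\le i$ and some walk of length at most $s$ from $C_i$ to $P_j$ avoids $P_1,\dots,P_{j-1}$, then $j\in R_s(i)$.*

*Proof.* (a) Call a step of a chain *long* if it goes to the smallest parent, and *short* otherwise. Given $j\in R_d(i)$, take a chain of length at most $d$ from $i$ to $j$ whose terms have the least sum.

Suppose that a short step $x\to y$ is immediately followed by a long step $y\to z$. Let $y'<y$ be the other parent of $x$. By (F2), $y'$ is a parent of $y$, so $z\le y'$. If $z=y'$, delete $y$ from the chain. If $z<y'$, then $z$ is a parent of $y'$ by (F2), so replace $y$ by $y'$. Either change lowers the sum, a contradiction.

The chain therefore consists of $p$ long steps followed by $q$ short steps, with $p+q\le d$. The pair $(p,q)$ determines $j$, and there are $\binom{d+2}{2}$ such pairs.

(b) Use induction on $i-j$, the case $i=j$ being trivial. If $j<i$, the walk leaves $C_i$. By (F1), its first vertex outside $C_i$ lies on $P_k\subseteq C_k$ for some parent $k$ of $i$, and $k\ge j$ by hypothesis. The rest of the walk has length at most $s-1$. So $j\in R_{s-1}(k)\subseteq R_s(i)$. ∎

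**Proof of Theorem 2.** By Lemma 5(a), there is a greedy colouring $\gamma$ of the indices with $\binom{d+2}{2}$ colours such that $\gamma(j)\ne\gamma(i)$ for all $j\in R_d(i)\setminus\{i\}$.

Let $h=\lfloor d/2\rfloor$, and let $B(v)$ be the set of vertices at distance at most $h$ from $v$. Define $\ell(v)$, $m(v)$ and $t(v)$ as in Section 3, with $B(v)$ in place of $N[v]$. As in (1), we have $B(v)\subseteq C_{\ell(v)}$.

Let $u$ and $v$ be at distance at most $d$, with $i=\ell(u)\ge j=\ell(v)$. Concatenate shortest paths from $m(u)$ to $u$, from $u$ to $v$, and from $v$ to $m(v)$, to obtain a walk $W$. Since $d\le2h+1$, this walk lies in $B(u)\cup B(v)\subseteq C_i\cup C_j$. In particular it avoids $P_1,\dots,P_{j-1}$.

- If $j<i$, consider the part of $W$ from $u$ to $m(v)$. It has at most $d+h$ edges, and more than $h$ edges because $m(v)\notin B(u)$. Deleting its first $h$ edges leaves a walk of length at most $d$ from $C_i$ to $P_j$. By Lemma 5(b), $j\in R_d(i)$, so $\gamma(j)\neq\gamma(i)$.
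- If $j=i$, then $W$ lies in $C_i$, so $|t(u)-t(v)|\le d+2h$ by Lemma 3(a).

For even $d$, give $v$ the colour $\bigl(\gamma(\ell(v)),\ t(v)\bmod(2d+1)\bigr)$. Here $d+2h=2d$, so equally coloured vertices at distance at most $d$ have the same anchor. The vertices with a given anchor are pairwise at distance at most $2h=d$, so they form a clique of $G^d$.

For odd $d$, give $v$ the colour $\bigl(\gamma(\ell(v)),\ \lfloor t(v)/2\rfloor\bmod(d+1)\bigr)$. Here $d+2h=2d-1$. Equally coloured vertices at distance at most $d$ have the same label, and their values of $\lfloor t/2\rfloor$ differ by at most $d$ and so are equal. Vertices with a given value of $(\ell,\lfloor t/2\rfloor)$ have equal or adjacent anchors. They are therefore pairwise at distance at most $2h+1=d$, and form a clique of $G^d$.

In both cases we have a subcolouring of $G^d$ with the stated number of colours. ∎

## References

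[1] A. Almulhim, Ph.D. thesis, Arizona State University, 2020, Theorem 3.1.1 (as cited in [3]).

[2] A. Almulhim and H. A. Kierstead, On the weak 2-coloring number of planar graphs, *Discrete Math.* 345 (2022), 112631.

[3] P. P. Cortés, P. Kumar, B. Moore, P. Ossona de Mendez and D. A. Quiroz, Subchromatic numbers of powers of graphs with excluded minors, *Discrete Math.* 348 (2025), 114377. arXiv:2306.02195.

[4] M. Dębski, S. Felsner, P. Micek and F. Schröder, Improved bounds for centered colorings. arXiv:1907.04586.

[5] M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz and K. Stavropoulos, Coloring and covering nowhere dense graphs, *SIAM J. Discrete Math.* 32 (2018), 2467–2481.

[6] J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich and S. Siebertz, On the generalised colouring numbers of graphs that exclude a fixed minor, *European J. Combin.* 66 (2017), 129–144. arXiv:1602.09052.

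[7] J. Nešetřil, P. Ossona de Mendez, M. Pilipczuk and X. Zhu, Clustering powers of sparse graphs, *Electron. J. Combin.* 27(4) (2020), P4.17. arXiv:2003.03605.

[8] M. Pilipczuk and S. Siebertz, Polynomial bounds for centered colorings on proper minor-closed graph classes, *Proc. SODA 2019*. arXiv:1807.03683.
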